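# Exact energy distribution of macroscopic quantum bodies in pure states, from a microscopic form of Boltzmann's relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons or fermions in a container, with a pair potential of Lennard-Jones type, at any density and any energy per atom above that of the ground state. We prove that the number of levels $\Gamma(E)$ obeys Boltzmann's relation $d\ln\Gamma/dE=1/k_BT$ across every energy window of width $(\ln N/N)^{1/3}\ll w\ll N$. Neither thermalization nor decay of correlations is assumed, and phase transitions are included. This determines the limiting energy distribution of pure states whose level populations vanish as a power $\alpha$ at a cutoff $E_{max}$. It is a Gamma law, with mean $E_{max}-(\alpha+1)k_BT$ and width $\sqrt{\alpha+1}\,k_BT$. The result proves the relative width $N^{-1}$ proposed by Romero-Rochín and corrects the proposed Gaussian shape. For states with a cutoff and arbitrarily rough amplitudes, we obtain a bound on the width whose leading constant is optimal.

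## I. Introduction

A fluid sealed in a container is generally left in a superposition of many energy eigenstates, yet thermodynamics assigns it a single energy. Romero-Rochín [1] proposed an explanation. The number of levels grows so quickly that a smooth superposition with an upper cutoff has nearly all its weight just below the cutoff. His saddle-point calculation gave a Gaussian of width $k_BT$, hence a relative width of order $N^{-1}$. For amplitudes with exponential tails it gave $N^{-1/2}$. Random states with an energy cutoff were studied earlier in Ref. [2].

Does the spectrum of interacting atoms really grow in the required way? The calculation differentiates the textbook formula $\Gamma(E)\simeq e^{Ns(E/N)/k_B}$ [3] over an interval of size $k_BT$. The thermodynamic limit [4–6] gives that formula only up to a factor $e^{o(N)}$, which does not even ensure that the interval contains a level.

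Finer counts are classical for ideal gases [7]. For interacting lattice systems, the difficulty of narrow windows is pointed out in Refs. [8,9]. When correlations decay exponentially, the quantum Berry–Esseen theorem [10,11] resolves windows of polylogarithmic width on a lattice. Narrower windows are treated at high temperature in Refs. [9,12], but their position is chosen to make them well populated. We know of no count in a prescribed window of bounded width for interacting quantum particles in the continuum.

Here we obtain such a count, for windows that may shrink almost as fast as $N^{-1/3}$. The proof uses sound. Classically, equipartition equates $\Gamma/\Gamma'$ with twice the mean kinetic energy of one degree of freedom. This fails for a quantum atom, but we show that it holds for long density waves. We then show that almost all eigenstates give these waves their thermal kinetic energy. Otherwise, shaking or damping the waves would produce more entropy than the spectrum can hold.

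Several ingredients have a history. The first- and third-moment sum rules for density waves go back to Refs. [13,14]. Lemma 2 is a microcanonical counterpart of an inequality of Harris [15], and Harrell and Stubbe used sum rules to count eigenvalues [16]. Lemma 3 draws on the ideas of energy–entropy balance [17], Gaussian domination [18] and feedback cooling [19].

Section II states and proves the result on the density of states. Section III derives the energy distributions of pure states. Section IV discusses exceptions and what is left unproved, and Section V returns to the First Law.

## II. Density of states of interacting atoms in microscopic energy windows

### A. The body and the statement

We set $\hbar$, $k_B$ and the atomic mass equal to one. There are $N$ identical bosons or fermions, with any fixed spin, in the cube $\Lambda=(0,L)^3$. The density $\rho=N/L^3$ is fixed. The Hamiltonian is

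$$H=-\tfrac12\sum_j\Delta_j+V,\qquad V=\sum_{i<j}v(x_i-x_j).\tag{1}$$

The potential $v$ is even, $C^2$ away from the origin, and $O(|r|^{-3-\gamma})$ at infinity for some $\gamma>0$. Put

$$\tilde v(r)=|r|\,|\nabla v(r)|+|r|^2\|v''(r)\|+\mathbf 1_{|r|\le2},$$

where $v''$ is the Hessian. We assume that there are $c_0>0$ and $B$ such that, for all $N$ and all configurations,

$$\hat V:=V+BN\ \ge\ N+c_0\sum_{i<j}\tilde v(x_i-x_j).\tag{2}$$

This says that $v-c_0\tilde v$ is stable. It holds for the Lennard-Jones potential and for $|r|^{-n}$ with $n>3$. Indeed, for small $c_0$ the difference keeps its power-law repulsive core and integrable power-law tail, so the stability criterion of Ref. [6], Sec. 3.2, applies.

We define $H$ as the Friedrichs extension from the space $\mathcal C$ of smooth wave functions of the proper symmetry, supported away from the walls and from collisions. Its quadratic form is $h$. We write $\hat H=H+BN$, and likewise $\hat h$ and $\hat E_m$. Let $\psi_m$ be an orthonormal eigenbasis with energies $E_m$, and let $\Gamma(E)$ be the number of $E_m\le E$.

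We use the standard thermodynamic limit for stable, tempered potentials [4,5; 6, Sec. 3.5]. Let $e_0$ be the limiting ground-state energy per atom. There is a finite, concave, nondecreasing function $s$ on $(e_0,\infty)$ such that, for $E_N/N\to e>e_0$ and $\beta>0$,

$$\frac{\ln\Gamma(E_N)}N\to s(e),\qquad \frac{\ln{\rm Tr}\,e^{-\beta H}}N\to\sup_{e'>e_0}\,[s(e')-\beta e'].\tag{3}$$

Confining the atoms to $N$ separated small cubes, one in each, shows that $s$ is unbounded. By concavity, all its supporting slopes are therefore positive.

**Theorem 1.** *Let $e>e_0$. Then $s$ is differentiable at $e$; write $\beta=1/T=s'(e)$. For every sequence with $E_N/N\to e$ the following hold.*

*(a) If $w_N/N\to0$ and $w_N(N/\ln N)^{1/3}\to\infty$, then*

$$\frac{\ln\Gamma(E_N)-\ln\Gamma(E_N-w_N)}{w_N}\to\beta .\tag{4}$$

*(b) There are $\eta_N\to0$ such that, for large $N$ and all real $x$,*

$$\Gamma(E_N+x)\le4\,\Gamma(E_N)\,e^{\beta x+\eta_N|x|}.\tag{5}$$

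In particular, a shrinking window of this kind contains $(1+o(1))\beta w_N\Gamma(E_N)$ levels. The rest of this section is the proof.

### B. Sound modes

Fix $\varphi$, the square of a smooth real function compactly supported in $(0,1)^3$, with $\int|\nabla\varphi|^2=1$. Then $|\nabla\varphi|^2\le C\varphi$. For $K\ge1$ fix a smooth $g$ with $0\le g'\le1$, such that $g(\xi)=\xi$ for $\xi\le K$ and $g$ is constant for $\xi\ge2K$.

Take a cubic grid of spacing $1\le\ell\le L$ and arbitrary offset. The index $a$ labels the cells contained in $\Lambda$. Cell $a$ has corner $c_a$ and holds $N_a$ atoms. Put

$$M=N/\ell^3,\qquad\tau=\ell^{-5/2}.$$

There are at most $M/\rho$ cells. Constants $C$ may depend on $v,\rho,\varphi,K$ and on the numbers $\beta,e_*$ below. They never depend on $N$, $\ell$, the offset, or the parameters $\delta,\varepsilon$.

By (2), the occupation numbers $n_c$ of disjoint cubes of side at most one obey $\sum n_c^2\le C\hat V$. The Cauchy–Schwarz inequality then gives

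$$\sum_aN_a^2\le C\ell^3\hat V,\qquad N_{\rm wall}\le C(\ell L^2\hat V)^{1/2}\le C(\ell/L)^{1/2}\hat V,\tag{6}$$

where $N_{\rm wall}$ counts the atoms within distance $\ell$ of a wall.

With $z_j=(x_j-c_a)/\ell$, define a smoothed density and its saturated version,

$$\xi_a=\ell^{-3}\sum_j\varphi(z_j),\qquad G_a=\tau^{-1}g(\xi_a).$$

With gradients taken in $\mathbb R^{3N}$, let

$$X_a=\nabla G_a,\qquad J_a=-i\big(X_a\cdot\nabla+\tfrac12\Delta G_a\big),\qquad D_a=|X_a|^2=g'(\xi_a)^2\ell^{-3}\sum_j|\nabla\varphi(z_j)|^2.\tag{7}$$

Thus $G_a$ is the coordinate of a density wave, $J_a=i[H,G_a]$ is its velocity, and $D_a$ is its inverse mass.

The smooth bounded field $X_a$ depends only on the atoms in cell $a$. Its flow keeps them in that cell, fixes the other atoms, preserves the collision set and commutes with permutations. Hence the $J_a$ are commuting self-adjoint generators, and $W_\theta=e^{i\theta\cdot J}$ preserves $\mathcal C$.

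The kicks $U_u=e^{iu\cdot G}$ preserve the form domain. Since $X_a\cdot X_b=0$ for $a\ne b$, they satisfy

$$U_u^*HU_u=H+\sum_a\big(u_aJ_a+\tfrac12u_a^2D_a\big),\qquad U_u^*J_aU_u=J_a+u_aD_a,\tag{8}$$

the first as quadratic forms.

We drop the index $a$ in local estimates. All derivatives of $G$ vanish unless $\xi\le2K$. On that set, direct differentiation and $|\nabla\varphi|^2\le C\varphi$ give

$$|\nabla\xi|\le C\tau,\quad\|\xi''\|\le C\tau^2,\quad|\Delta\xi|\le C\tau^2N_a,\quad|\nabla\Delta\xi|\le C\tau^2N_a^{1/2}.\tag{9}$$

Consequently $|X|\le C$ and $|\Delta G|\le C\tau N_a$. Together with (6), this yields

$$0\le D_a\le C,\qquad\sum_a\|J_a\psi\|^2\le C\hat h(\psi).\tag{10}$$

The first lemma says that these slowly varying deformations cost little energy.

**Lemma 1.** *Let the $\theta_a$ be independent centered Gaussians of variance $t$. For every $\psi$ in the form domain,*

$$\mathbb E\,\hat h(W_\theta\psi)\le e^{C\tau^2t}\,\hat h(\psi).\tag{11}$$

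*Proof.* Let a dot denote differentiation along $X=X_a$. We have

$$\dot z_j=\tau g'(\xi)\nabla\varphi(z_j),\qquad|\dot\xi|\le C\tau,\qquad(\nabla\xi)^{\textstyle\cdot}=\xi''X.$$

So the dot of each quantity in (9) obeys the same bound multiplied by $C\tau$. Put $b=\frac12\nabla\Delta G$. Then

$$\tau G''=g'\xi''+g''\nabla\xi\otimes\nabla\xi,$$

$$2\tau b=g'\nabla\Delta\xi+g''\Delta\xi\,\nabla\xi+2g''\xi''\nabla\xi+g'''|\nabla\xi|^2\nabla\xi .$$

With $\nu_a=N_a^{1/2}+\tau N_a$ it follows that

$$\|G''\|\le C\tau,\quad\|\dot G''\|\le C\tau^2,\quad|b|\le C\tau\nu_a,\quad|\dot b|\le C\tau^2\nu_a.\tag{12}$$

By (6), $\sum_a\nu_a^2\le C\hat V$.

Take $\psi\in\mathcal C$. Let $A=iJ_a$ and $Y\psi=G''\nabla\psi+b\psi$. With $A$ acting componentwise on vectors,

$$\nabla A=A\nabla+Y,\qquad YA-AY=G''Y-\dot G''\nabla-\dot b.$$

Since $A$ is antisymmetric,

$$\frac{d^2}{d\theta^2}\Big|_{0}\tfrac12\|\nabla e^{\theta A}\psi\|^2=\|Y\psi\|^2+{\rm Re}\langle\nabla\psi,(YA-AY)\psi\rangle\le C\tau^2\!\int\!\big(|\nabla_a\psi|^2+\nu_a^2|\psi|^2\big).$$

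Here $\nabla_a$ retains only the gradients of atoms in cell $a$. The sum over $a$ is at most $C\tau^2\hat h(\psi)$.

The second derivative of the potential energy is $\langle\psi,\ddot V\psi\rangle$. Along the flow,

$$\dot x_j=\ell\tau g'\,\nabla\varphi(z_j),\qquad\ddot x_j=\ell\tau\big[g''\dot\xi\,\nabla\varphi(z_j)+\tau g'^2(\varphi''\nabla\varphi)(z_j)\big].$$

The functions of $z_j$ here are Lipschitz, and their coefficients are the same for all atoms. Hence $r=x_i-x_j$ obeys $|\dot r|\le C\tau|r|$ and $|\ddot r|\le C\tau^2|r|$. A pair therefore contributes at most $C\tau^2\tilde v(r)$ to $|\ddot V|$, and it does so for at most two cells. By (2), the sum over pairs and cells is at most $C\tau^2\hat V$.

Applying these estimates to $W_\theta\psi\in\mathcal C$ shows that $\Phi(\theta)=\hat h(W_\theta\psi)$ satisfies $\frac12\Delta_\theta\Phi\le C\tau^2\Phi$ everywhere. If $\theta_t$ is Brownian motion, Itô's formula makes $e^{-C\tau^2t}\Phi(\theta_t)$ a nonnegative local supermartingale. This proves (11) on $\mathcal C$. Lower semicontinuity of $\hat h$ and Fatou's lemma extend it to the form domain. ∎

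### C. Equipartition at a given energy

Let a bar denote the uniform average over grid offsets, and define

$$q_m=\frac1M\overline{\sum_a\|J_a\psi_m\|^2},\qquad d_m=\frac1M\overline{\sum_a\langle\psi_m,D_a\psi_m\rangle}.$$

These numbers satisfy

$$q_m\le C\hat E_m/M,\qquad 1-C_0\Big(\frac1K+\sqrt{\frac\ell L}\Big)\frac{\hat E_m}N\le d_m\le1,\tag{13}$$

with $C_0$ independent of $K$. The first bound is (10). For the second, omit $g'^2$ in (7). Each atom then contributes at most $\ell^{-3}$ to $\overline{\sum_aD_a}$, with equality unless it is near a wall. Since $1-g'^2\le\xi/K$, restoring $g'^2$ subtracts at most a fixed multiple of $K^{-1}\ell^{-6}\sum_aN_a^2$. Now apply (6).

We count levels with resolution $\delta>0$ by setting

$$F_m=\frac1{1+e^{(E_m-E)/\delta}},\qquad k_m=\frac{dF_m}{dE}=\frac{F_m(1-F_m)}\delta,\qquad R_\delta(E)=\sum_mF_m.$$

Termwise comparison gives

$$\Gamma\le2R_\delta,\qquad|R_\delta-\Gamma|\le2\delta R_\delta'.\tag{14}$$

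**Lemma 2.** *For all $E$ and $\delta>0$,*

$$\Big|\sum_mk_mq_m-\sum_mF_md_m\Big|\le\frac C{\ell^2\delta^2}\sum_mF_m\frac{\hat E_m}N.\tag{15}$$

*Proof.* Fix the offset, and put $\pi_{mn}=\sum_a|(J_a)_{nm}|^2$ and $D=\sum_aD_a$. The eigenvalue equation in form sense gives

$$(J_a)_{nm}=i(E_n-E_m)(G_a)_{nm},\qquad(D_a)_{mm}=2\sum_n(E_n-E_m)|(G_a)_{nm}|^2.$$

Sum over $E_m\le E'$. The terms with $E_n\le E'$ cancel in pairs, leaving

$$\sum_{E_m\le E'}D_{mm}=2\sum_{E_m\le E'<E_n}\frac{\pi_{mn}}{E_n-E_m}.\tag{16}$$

Next let $p_{mn}(t)=\mathbb E|(W_\theta)_{nm}|^2$, with $\theta$ as in Lemma 1. This matrix is symmetric and stochastic. The same cancellation and (11) give

$$\sum_{E_m\le E'<E_n}p_{mn}(t)(E_n-E_m)\le(e^{C\tau^2t}-1)\sum_{E_m\le E'}\hat E_m .$$

For $m\ne n$ we have $\liminf_{t\to0}p_{mn}(t)/t\ge\pi_{mn}$. By Fatou's lemma,

$$\sum_{E_m\le E'<E_n}\pi_{mn}(E_n-E_m)\le C\tau^2\sum_{E_m\le E'}\hat E_m.\tag{17}$$

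Integrate (16) and (17) over $E'$ with the positive weight $-\partial_{E'}(1+e^{(E'-E)/\delta})^{-1}$. Writing $\omega=E_n-E_m$, we get

$$\sum_mF_mD_{mm}=2\sum_{\omega>0}\pi_{mn}\frac{F_m-F_n}\omega,\qquad\sum_{\omega>0}\pi_{mn}\,\omega\,(F_m-F_n)\le C\tau^2\sum_mF_m\hat E_m.$$

Since $\pi_{mn}=0$ when $\omega=0$, we also have

$$\sum_{m,a}k_m\|J_a\psi_m\|^2=\sum_{\omega>0}\pi_{mn}(k_m+k_n).$$

Put $y=\omega/2\delta$ and $\zeta=\cosh\frac{E_n-E}{2\delta}\big/\cosh\frac{E_m-E}{2\delta}$, so that $e^{-y}\le\zeta\le e^y$. Then

$$\frac{(k_m+k_n)\,\omega}{2(F_m-F_n)}=\frac y{\sinh y}\,\frac{\zeta+\zeta^{-1}}2 .$$

This lies between $y/\sinh y$ and $y\coth y$, so it differs from one by at most $\omega^2/12\delta^2$. Therefore

$$\Big|\sum_{m,a}k_m\|J_a\psi_m\|^2-\sum_mF_mD_{mm}\Big|\le C\tau^2\delta^{-2}\sum_mF_m\hat E_m.$$

Divide by $M$ and average over offsets. ∎

### D. The modes are thermal in almost all eigenstates

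**Lemma 3.** *Fix $\beta>0$ and $e_*$. There are $C_1$ and $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $\eta=\varepsilon^2$, $\ell\ge\varepsilon^{-3/2}$, $M\ge\varepsilon^{-3}$ and $E\le e_*N$. Suppose a number $\mathcal N$ satisfies*

$$\Gamma(E+x)\le\mathcal N e^{\beta x+\eta|x|}\quad\text{for all real }x.\tag{18}$$

*Then at most $2\mathcal Ne^{-\eta M}$ eigenstates with $E_m\le E$ have $|\beta q_m-d_m|>C_1\varepsilon$.*

*Proof.* Let $\mathcal A$ be any set of at least $\mathcal Ne^{-\eta M}$ eigenstates with $E_m\le E$, and let $\sigma_0$ be their uniform mixture. Fix the offset and put

$$q=M^{-1}\sum_a{\rm Tr}\,\sigma_0J_a^2,\qquad d=M^{-1}{\rm Tr}\,\sigma_0D\le C.$$

We show that $|\beta q-d|\le C_1\varepsilon$. After averaging over offsets, this rules out such a set on which $\beta q_m-d_m>C_1\varepsilon$, and likewise for the opposite sign. The lemma then follows.

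*Preparation.* For small $\varepsilon$ the function

$$f(x)=\exp\big(-\beta x-2\eta\sqrt{1+x^2}\big)$$

is convex and satisfies $0<-f'\le2\beta f$. By (18) and $\eta M\ge1/\varepsilon$,

$${\rm Tr}f(H-E)=-\int\Gamma(E+x)f'(x)\,dx\le\frac{4\beta\mathcal N}\eta\le|\mathcal A|\,e^{2\eta M}.\tag{19}$$

Let $\sigma$ be a state of finite energy with $\sigma\le1/|\mathcal A|$. Any mixture of unitary conjugates of $\sigma_0$ obeys this operator bound. For $x_-=\max(-x,0)$ we have $e^{\beta x_-/2}\le1+e^{2\eta}f(x)$. Jensen's inequality and (19) give ${\rm Tr}\,\sigma(H-E)_-\le CM$, and hence

$${\rm Tr}\,\sigma|H-E|\le{\rm Tr}\,\sigma(H-E)+CM.\tag{20}$$

*Lower bound on $q$, by random kicks.* Let the $u_a$ be independent centered Gaussians of variance $\varepsilon$, and let $\sigma=\mathbb E\,U_u\sigma_0U_u^*$. By (8), ${\rm Tr}\,\sigma(H-E)\le\varepsilon Md/2$. The Gibbs variational inequality, (19) and (20) bound the von Neumann entropy:

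$$S(\sigma)\le\ln{\rm Tr}f(H-E)-{\rm Tr}\,\sigma\ln f(H-E)\le\ln|\mathcal A|+\tfrac12\beta\varepsilon Md+C\eta M.\tag{21}$$

Measure the commuting $J_a$ in the state $U_u\sigma_0U_u^*$, with outcome $y$. Holevo's bound [20] says that the mutual information $I(u;y)$ is at most the entropy of the average state minus the average entropy. Thus

$$I(u;y)\le S(\sigma)-\ln|\mathcal A|.$$

By (8) and (10), $\mathbb E\,u\cdot y=\varepsilon Md$ and $\mathbb E|y|^2\le M(q+C\varepsilon)$. Compare the conditional law of $u$ given $y$ with the Gaussian of mean $\beta\varepsilon y$ and variance $\varepsilon$. Positivity of relative entropy gives

$$I(u;y)\ge\frac{\mathbb E|u|^2-\mathbb E|u-\beta\varepsilon y|^2}{2\varepsilon}\ge\beta\varepsilon Md-\tfrac12\beta^2\varepsilon M(q+C\varepsilon).$$

Combining this with (21) yields $d-\beta q\le C\varepsilon$.

*Upper bound on $q$, by measurement and feedback.* Measure the $J_a$ with the operators

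$$\mathcal M_y=\prod_a(2\pi\varepsilon)^{-1/4}e^{-(J_a-y_a)^2/4\varepsilon}.$$

That is, choose $m\in\mathcal A$ and $y$ with probability $|\mathcal A|^{-1}\|\mathcal M_y\psi_m\|^2dy$, and let $\phi$ be the normalization of $\mathcal M_y\psi_m$. A Gaussian integral gives

$$\sigma_1:=\mathbb E|\phi\rangle\langle\phi|=\mathbb E\,W_\theta\sigma_0W_\theta^*\le1/|\mathcal A|,$$

where the $\theta_a$ have variance $1/4\varepsilon$.

This measurement disturbs the state very little. Lemma 1 controls the energy. The function $D_a$ is constant along the flows of other cells, and $|\dot D_a|=2|X\cdot G''X|\le C\tau$ along its own. Hence

$${\rm Tr}\,\sigma_1(H-E)\le\frac{CM}{\ell^2\varepsilon}\le C\varepsilon^2M,\qquad{\rm Tr}\,\sigma_1D\le M(d+C\tau\varepsilon^{-1/2})\le M(d+C\varepsilon).\tag{22}$$

In particular, $\phi$ lies in the form domain almost surely.

Put $j_a=\langle\phi,J_a\phi\rangle$ and $p=\mathbb E|j|^2/M$. The measurement preserves the mean of $J_a^2$. The variance of $J_a$ in $\phi$ is at most $\|(J_a-y_a)\phi\|^2$, whose mean is $\varepsilon$. Therefore

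$$q-C\varepsilon\le p\le q<\infty.\tag{23}$$

After a kick $u$, the mean energy relative to $E$ is

$$x(\phi,u)=h(U_u\phi)-E=h(\phi)-E+u\cdot j+\tfrac12\sum_au_a^2\langle\phi,D_a\phi\rangle.$$

For each fixed $u$, convexity of $f$ and (19) give

$$\mathbb Ef(x(\phi,u))\le{\rm Tr}\,U_u\sigma_1U_u^*f(H-E)\le e^{2\eta M}.$$

Average this over centered Gaussian $u$ of variance $\varepsilon$, independent of $\phi$. Now change to the law $\tilde{\mathbb E}$ under which $u$, given $\phi$, has mean $-\beta\varepsilon j$ and the same variance. Its entropy relative to the original law is $\beta^2\varepsilon Mp/2$. Jensen's inequality gives

$$2\eta M\ge\tilde{\mathbb E}\ln f(x)-\tfrac12\beta^2\varepsilon Mp.\tag{24}$$

From (10), (20) and (22),

$$\tilde{\mathbb E}x\le M\big[-\beta\varepsilon p+\tfrac12\varepsilon d+C\varepsilon^2(1+p)\big],\qquad\tilde{\mathbb E}|x|\le CM(1+p).$$

Insert these in (24), using $\ln f(x)\ge-\beta x-2\eta(1+|x|)$. The result is

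$$\beta p-d\le C\varepsilon(1+p).$$

For small $\varepsilon$ this first bounds $p$ by a constant. Equation (23) then gives $\beta q-d\le C\varepsilon$. ∎

### E. From the modes to the density of states

**Lemma 4.** *Fix $\beta>0$. Let $E=O(N)$, $\ell$ and $\delta$ depend on $N$, with*

$$\ell\to\infty,\qquad M/\ln N\to\infty,\qquad\delta\le1/(8\beta),\qquad\delta\ell\to\infty.$$

*Suppose that, for some $\eta_N\to0$ and all real $x$,*

$$\Gamma(E+x)\le\Gamma(E)\,e^{\beta x+\eta_N(M+|x|)}.\tag{25}$$

*Then $R_\delta'(E)/R_\delta(E)\to\beta$.*

*Proof.* Fix $K$, and then a small $\varepsilon$. Put $\eta=\varepsilon^2$ and $E^+=E+\eta M/(4\beta)$. For large $N$, condition (18) holds at $E^+$ with $\mathcal N=\Gamma(E)e^{\eta M/2}$.

Call $m$ good if $E_m\le E^+$ and $|\beta q_m-d_m|\le C_1\varepsilon$. By Lemma 3, at most $2\Gamma(E)e^{-\eta M/2}$ states with $E_m\le E^+$ fail to be good.

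For $E_m>E^+$, put $x_m=E_m-E$. Since $F_m\le e^{-8\beta x_m}$, we have $F_m\hat E_m\le CNe^{-\eta M}e^{-3\beta x_m}$. Moreover, by (25),

$$\sum_{x_m>0}e^{-3\beta x_m}\le3\beta\int_0^\infty\Gamma(E+x)e^{-3\beta x}dx\le C\,\Gamma(E)e^{\eta_NM}.$$

Combining the two kinds of states and using (14),

$$\sum_{m\ {\rm not\ good}}F_m\hat E_m\le CNe^{-\eta M/2}R_\delta(E).$$

The factor multiplying $R_\delta$ decays faster than any power of $N$. For large $N$ we have $k_m\le F_m/\delta\le NF_m$. By (13), the states that are not good contribute $o(R_\delta)$ to $R_\delta$, to $R'_\delta$, and to every sum in (15).

Good states have $\hat E_m=O(N)$, so the right side of (15) is $o(R_\delta)$. Since $\ell/L=(\rho/M)^{1/3}\to0$, they also satisfy, uniformly,

$$d_m=1+O(K^{-1})+o(1),\qquad\beta q_m=1+O(K^{-1})+O(C_1\varepsilon)+o(1).$$

The implied constants are independent of $K$ and $\varepsilon$. Substitute in (15), and let $N\to\infty$, then $\varepsilon\to0$, and finally $K\to\infty$. ∎

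*Proof of Theorem 1.* We apply Lemma 4 twice, first with many modes and then with few.

*Step 1: fixed resolution.* Let $\beta>0$ be any supporting slope of $s$ at $e$. By (3) there are $0<\alpha_N\to0$ such that, for all $x$,

$$\Gamma(E_N+x)\le e^{\beta(E_N+x)}\,{\rm Tr}\,e^{-\beta H}\le\Gamma(E_N)e^{\beta x+\alpha_NN}.\tag{26}$$

Let $\ell\to\infty$ so slowly that $\alpha_N\ell^3\to0$ and $M\ge\sqrt N$. Then (25) holds, and for every fixed $\delta\le1/(8\beta)$,

$$R_\delta'(E_N)/R_\delta(E_N)\to\beta.\tag{27}$$

The left side does not depend on the slope chosen. The slope is therefore unique, and $s$ is differentiable at $e$.

*Step 2: proof of (b).* Take $\delta=1/(8\beta)$. Equations (14) and (27) give $R_\delta(E_N)\le2\Gamma(E_N)$ for large $N$. Since (27) holds for every sequence $Ne+o(N)$, it holds uniformly at $E_N+x$ for $|x|\le\sqrt{\alpha_N}\,N$. Integrating over this range,

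$$\Gamma(E_N+x)\le2R_\delta(E_N+x)\le4\Gamma(E_N)e^{\beta x+o(1)|x|}.$$

For larger $|x|$, use (26) and $\alpha_NN\le\sqrt{\alpha_N}\,|x|$. This proves (5).

*Step 3: proof of (a).* The condition on $w_N$ lets us choose $\delta\to0$ and $\ell$ such that

$$\ell^{-1}\ll\delta\ll w_N,\qquad\ell^3\ll N/\ln N.$$

By (5), hypothesis (25) now holds for this choice of $M$, along every sequence $Ne+o(N)$. Lemma 4 gives $(\ln R_\delta)'\to\beta$ uniformly on $[E_N-w_N,E_N]$. By (14), $\ln R_\delta-\ln\Gamma=O(\delta)$ there. Hence

$$\ln\Gamma(E_N)-\ln\Gamma(E_N-w_N)=(\beta+o(1))w_N+O(\delta),$$

which is (4). ∎

## III. Conditions on pure states and their exact energy distributions

Let $\Psi_N=\sum_ma_m\psi_m$ be normalized, with mean energy $\overline E$ and standard deviation $\Delta E$. Throughout, $E_N/N\to e>e_0$. Let $\mathcal X$ be the measured value of $E_N-H$ in this state. Its distribution is constant in time.

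**Theorem 2.** *Suppose $|a_m|^2\propto\chi_N(E_N-E_m)$, where*

$$0\le\chi_N(x)\le Ce^{\beta x-c|x|}$$

*for fixed $C,c>0$. Suppose $\chi_N\to\chi$ uniformly on bounded sets, where $\chi$ has finitely many discontinuities and is not almost everywhere zero. Then $\mathcal X$ converges in distribution, with all moments, to the law with density*

$$P(x)=\frac{\chi(x)e^{-\beta x}}{\int\chi(y)e^{-\beta y}dy}.\tag{28}$$

*If $\chi$ is continuous at $x$, and $w_N\to0$ is as in Theorem 1, then also*

$$w_N^{-1}\,{\rm Prob}(x\le\mathcal X<x+w_N)\to P(x).\tag{29}$$

*Proof.* Let $\mu_N$ give mass $1/\Gamma(E_N)$ to each point $E_N-E_m$, counted with multiplicity. By Theorem 1(a), for every real $x$,

$$\mu_N([x,\infty))=\Gamma(E_N-x)/\Gamma(E_N)\to e^{-\beta x}.$$

So $\mu_N$ converges weakly on bounded intervals to $\beta e^{-\beta x}dx$.

By (5), for large $N$ the interval $[k,k+1)$ contributes at most $C_n(1+|k|)^ne^{-c|k|/2}$ to $\int|x|^n\chi_N\,d\mu_N$. This bound is summable over integers $k$. Integrals of continuous functions of polynomial growth against $\chi_N\,d\mu_N$ therefore converge. Normalizing gives (28).

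Finally, Theorem 1(a) at $E_N-x$ gives $\mu_N([x,x+w_N))/w_N\to\beta e^{-\beta x}$. This proves (29). ∎

Now take a cutoff $E_{max}=E_N$ and a profile that varies on the macroscopic scale,

$$|a_m|^2\propto\chi_0\big((E_{max}-E_m)/N\big).$$

Let $\chi_0\ge0$ be bounded and zero on $(-\infty,0]$, with $\chi_0(y)/y^\alpha\to1$ as $y\downarrow0$ for some $\alpha\ge0$. Theorem 2 applies to $\chi_N(x)=N^\alpha\chi_0(x/N)$. Restoring $k_B$, it gives the Gamma law

$$P(x)\propto x^\alpha e^{-x/k_BT}\qquad(x>0),$$

and

$$\overline E=E_{max}-(\alpha+1)k_BT+o(1),\qquad\Delta E=\sqrt{\alpha+1}\;k_BT+o(1).\tag{30}$$

With energy measured from the ground state, the relative width is therefore exactly of order $N^{-1}$.

Both cutoff models of Ref. [1] vanish linearly at $E_{max}$, so they have $\alpha=1$ in our notation. The limiting density peaks at $E_{max}-k_BT$, as found there. However, the mean is $E_{max}-2k_BT$, the width is $\sqrt2\,k_BT$, and the skewness is $-\sqrt2$. The Gaussian approximation does not become exact as $N$ grows.

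Sharpness itself does not require a smooth profile. It is enough that no level is populated too heavily.

**Theorem 3.** *Suppose that $a_m=0$ for $E_m>E_N$, and that $|a_m|^2\le e^{\lambda_N}/\Gamma(E_N)$ for all $m$. Then, uniformly over such states,*

$$\Delta E\le(1+o(1))\,k_BT\,\big(\tfrac12\lambda_N+3\big).\tag{31}$$

*Whenever $1\ll\lambda_N\ll N$, the coefficient $\frac12$ cannot be lowered.*

*Proof.* Put $\beta_N=\beta-\eta_N$ and $x_*=(\lambda_N+\ln4)/\beta_N$. By (5),

$${\rm Prob}(\mathcal X\ge x)\le e^{-\beta_N(x-x_*)}\qquad(x\ge0).$$

Write $\mathcal X=\min(\mathcal X,x_*)+(\mathcal X-x_*)_+$. The first term lies in $[0,x_*]$, so its standard deviation is at most $x_*/2$. The second has mean square at most $2/\beta_N^2$. Since $\ln2+\sqrt2<3$, this proves (31).

For optimality, fix $0<\vartheta<1$, put $x=\vartheta\lambda_N/\beta$, and take

$$|a_m|^2=\frac{\mathbf 1_{E_m\le E_N}}{2\Gamma(E_N)}+\frac{\mathbf 1_{E_m\le E_N-x}}{2\Gamma(E_N-x)}.\tag{32}$$

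By Theorem 1(a), $\Gamma(E_N)/\Gamma(E_N-x)=e^{(\vartheta+o(1))\lambda_N}$, so the hypothesis holds for large $N$. By Theorem 1(b), each of the two components has its mean within $O(1)$ of its own cutoff. Hence $\Delta E\ge x/2-O(1)$. Now let $\vartheta\to1$. ∎

## IV. Exceptions and limits of the rule

The states (32) have a cutoff and populate every level below it. With $\lambda_N=N^{1-\kappa}$, their relative width is of order $N^{-\kappa}$, for any $0<\kappa<1$. Being dense and bounded in energy is thus not enough to place a state in the range $\kappa\ge\frac12$ of Ref. [1]. Theorem 3 guarantees that range when $\lambda_N=O(\sqrt N)$, and this threshold is sharp.

For the profiles without a cutoff in Ref. [1], we do not prove a width of order $\sqrt N$ at every value of the parameters. That would require the curvature of $\ln\Gamma$, while Theorem 1 gives its slope. A standard convexity argument does give the upper bound on average. Take

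$$|a_m|^2\propto e^{-t\Theta_m},\qquad\Theta_m=N(\hat E_m/N)^k,\qquad k\ge1.$$

Since $\hat E_m\ge N$, the map from energy to $\Theta$ has slope at least one. Hence

$$\Delta E^2\le{\rm Var}\,\Theta=\partial_t^2\ln\sum_me^{-t\Theta_m}.$$

The logarithm is convex in $t$ and is $O(N)$ for each $t>0$, so its derivative is also $O(N)$. It follows that $\int_{t_1}^{t_2}\Delta E^2\,dt=O(N)$ for fixed $0<t_1<t_2$.

Our assumptions exclude hard cores, Coulomb forces and the ideal gas. We give no rate of convergence in (4), and we do not claim that the resolution $(\ln N/N)^{1/3}$ is optimal. It arises because the window must be wider than the mode frequency, of order $1/\ell$, while the body must contain many more than $\ln N$ modes.

## V. Final comments

Theorem 1 shows that a microcanonical shell of width $w\gg(\ln N/N)^{1/3}$, placed at any energy $Ne+o(N)$ with $e>e_0$, has entropy $Ns(e)+o(N)$. For spin systems, Tasaki [9] expected this for every diverging width. For the atoms considered here it holds even for vanishing widths, and the population of the shell relative to $\Gamma(E)$ determines the temperature.

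Ref. [1] based energy self-determination on the ability of the body to reach equilibrium. The proof above needs no such dynamical assumption. It uses the stability of the interaction and the small energy cost of slowly varying deformations. Equation (30) also makes quantitative the statistical reading of the First Law proposed there: energy measurements on identically prepared bodies scatter by $\sqrt{\alpha+1}\,k_BT$, however many atoms they contain.
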